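\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\G}{\Gamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\UCP}{UCP}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\title[Invariant random maps]{Invariant random maps and the amenable radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\G$ be a countable group. We show that its amenable radical is trivial if and only if every conjugation invariant random unital completely positive map on $C_r^*(\G)$ is almost surely a Fourier multiplier. For arbitrary $\G$, trace-preserving invariant random maps are diagonal modulo the amenable radical.
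\end{abstract}
\maketitle

\section{Introduction}
Let $\G$ be a countable discrete group, with reduced $C^*$-algebra $C_r^*(\G)$, von Neumann algebra $L(\G)$ and canonical trace $\tau$. A unital completely positive (ucp) map $T:C_r^*(\G)\to L(\G)$ is a \emph{Fourier multiplier} if $T(\lambda_g)\in\mathbb C\lambda_g$ for all $g\in\G$. The largest amenable normal subgroup of $\G$ is denoted by $\Rad(\G)$. Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO} showed that $\Rad(\G)$ is trivial exactly when $\tau$ is the only tracial state on $C_r^*(\G)$. Tracial states are the scalar-valued ucp maps that commute with conjugation by $\G$.

Our subject is the operator-valued case, and its random version.

Let $\UCP(\G)$ be the space of ucp maps $C_r^*(\G)\to L(\G)$. It is compact and metrizable in the point-ultraweak topology, and $\G$ acts on it by $sT=\Ad\lambda_s\circ T\circ\Ad\lambda_s^*$. An \emph{invariant random map} is an invariant Borel probability measure on $\UCP(\G)$. The trace-preserving ones were introduced by Amrutam, Glasner, Hartman and Jiang \cite{AGHJ} under the name IRMs. By way of conditional expectations, they include the invariant random subgroups (IRSs) of \cite{AGV} and the invariant random subalgebras of \cite{AHO}.

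The group $\G$ is called \emph{IRM rigid} if every IRM is concentrated on Fourier multipliers, and \cite{AGHJ} asks which groups have this property. As explained there, it implies the rigidity of invariant subalgebras studied in \cite{KP,AJ,CDS}. Arguments for subalgebras can use the bimodule property of conditional expectations, which a general ucp map lacks.

The strongest results so far are those of \cite{AGHJ}. They give IRM rigidity for finite products of acylindrically hyperbolic groups with trivial amenable radical, and for finite products of nontrivial mixed identity-free groups. For higher rank lattices that are not mixed identity-free, the methods of that paper apply only to subalgebras.

We prove that no geometric hypothesis is needed. On the reduced $C^*$-algebra, this gives a complete characterization.

\begin{thmx}\label{thm:A}
For a countable group $\G$, the following are equivalent.
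\begin{enumerate}
\item $\Rad(\G)$ is trivial.
\item Every $\G$-equivariant ucp map $C_r^*(\G)\to C_r^*(\G)$ is a Fourier multiplier.
\item Every invariant random map of $\G$ is concentrated on Fourier multipliers.
\end{enumerate}
In particular, every countable group with trivial amenable radical is IRM rigid.
\end{thmx}

For trace-preserving maps, the proof applies to all groups, including amenable ones.

\begin{thmx}\label{thm:B}
Let $\G$ be a countable group and let $\mu$ be an IRM of $\G$.
\begin{enumerate}
\item For $\mu$-almost every $T$, we have $T(\lambda_g)\in L(\Rad(\G))\lambda_g$ for all $g\in\G$.
\item If $\delta_{\{e\}}$ is the only IRS of $\G$ concentrated on locally virtually nilpotent subgroups, then $\mu$ is concentrated on Fourier multipliers.
\end{enumerate}
\end{thmx}

For instance, the first Grigorchuk group is IRM rigid (Corollary~\ref{cor:grig}). Some hypothesis is needed in (2). If $A$ is an abelian IRS containing an element of order greater than two, then $\lambda_g\mapsto 1_A(g)\lambda_{g^{-1}}$ is an IRM that is not a multiplier. Our hypothesis is not necessary, since there are infinite locally finite IRM rigid groups \cite{AGHJ}. We do not characterize IRM rigidity among groups with a nontrivial locally virtually nilpotent IRS.

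The strategy comes from the proof by Amrutam and Kalantar \cite{AK} that $C^*$-simplicity passes to IRSs. They replace a non-canonical witness by a greatest one, the Furstenberg uniformly recurrent subgroup, which is then equivariant and measurable. They convert it into a random convex set of measures on a boundary, and apply the rigidity lemma of Bader, Duchesne and L\'ecureux \cite{BDL}.

We follow the same plan, but a ucp map comes with no subgroup to start from. Our greatest objects are the subspaces of its dilation on which matrix coefficients decay away from a given subgroup. We show that the projections onto these subspaces commute (Lemma~\ref{lem:commute}). They produce a probability space carrying two IRSs, and the convex set argument is applied to these. Commuting families of projections indexed by subgroups have been used to classify characters of particular groups, for example in \cite{DM}.

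\section{Preliminaries}
Inner products are linear in the first variable. For $x=(g,h)\in\G\times\G$ and $s\in\G$, we write
\[
s\cdot x=(sgs^{-1},shs^{-1})\qquad\text{and}\qquad k_x=gh^{-1}.
\]

\subsection{Maps and positive definite functions}\label{sub:pd}
A positive definite function $c$ on $\G\times\G$ is \emph{invariant} if $c(s\cdot x)=c(x)$ for all $s$ and $x$. It is \emph{regular} if $c(g,e)=c(e,g)=\delta_{g,e}$ for all $g$. As in \cite{AGHJ}, we encode $T\in\UCP(\G)$ by its Fourier coefficients $c_T(g,h)=\tau(T(\lambda_g)\lambda_h^*)$.

\begin{lemma}\label{lem:square}
Let $\mu$ be an invariant random map. Then $c_\mu=\int|c_T|^2\,d\mu(T)$ is positive definite and invariant. It is regular if $\mu$ is an IRM, or if $\Rad(\G)$ is trivial.
\end{lemma}
\begin{proof}
By complete positivity,
\[
\sum_{i,j}\overline{a_i}a_j\,c_T(g_i^{-1}g_j,h_i^{-1}h_j)
=\tau\Big(\sum_{i,j}\overline{a_i}a_j\,\lambda_{h_i}T(\lambda_{g_i}^*\lambda_{g_j})\lambda_{h_j}^*\Big)\ge0.
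\]
So $c_T$, $|c_T|^2$ and $c_\mu$ are positive definite. Invariance follows from $c_{sT}(s\cdot x)=c_T(x)$.

Unitality gives $c_\mu(e,g)=\delta_{g,e}$, and for an IRM trace preservation gives $c_\mu(g,e)=\delta_{g,e}$. In general, $g\mapsto|\tau(T(\lambda_g))|^2$ defines a state on $C_r^*(\G)$ by Fell absorption. Hence $c_\mu(\cdot,e)$ defines a tracial state on $C_r^*(\G)$. If $\Rad(\G)$ is trivial, this state is $\tau$ by \cite[Theorem~1.3]{BKKO}.
\end{proof}

Let $c$ be regular and invariant. The GNS construction gives commuting unitary representations $L$ and $R$ of $\G$ on a separable Hilbert space $\cH$, and a unit vector $\xi$. Put
\[
\gamma_{(g,h)}=L_gR_h\qquad\text{and}\qquad v_x=\gamma_x\xi .
\]
The vectors $v_x$ span a dense subspace, and $\langle v_x,v_y\rangle=c(y^{-1}x)$. By regularity, the vectors $L_g\xi$ are orthonormal. Moreover, each $L_g\xi$ generates a copy of the regular representation under $R$, so $R$ extends to $C_r^*(\G)$.

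By invariance, $V_sv_x=v_{s\cdot x}$ defines a unitary representation $V$ that fixes $\xi$. The unitaries $W_s=L_s^*R_s^*V_s$ commute with $L$ and $R$, and they form a third representation. Since $\xi=V_h^*\xi$, we have
\begin{equation}\label{eq:swap}
v_x=L_{k_x}W_h^*\,\xi\qquad\text{for }x=(g,h).
\end{equation}

\subsection{Boundaries and convex sets}
A compact $\G$-space $X$ is a \emph{boundary} if $\Prob(X)$ has no nonempty proper closed convex invariant subset. By \cite{Furman}, every $s\notin\Rad(\G)$ acts nontrivially on some boundary. This boundary can be taken metrizable, by passing to the spectrum of a suitable separable invariant subalgebra of $C(X)$.

Part (1) of the next lemma is the main theorem of \cite{BDL}, and we recall the argument in the form used in \cite{AK}. Part (2) adapts the proof of uniqueness of the trace in \cite{BKKO}.

\begin{lemma}\label{lem:convex}
\leavevmode
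\begin{enumerate}
\item Every IRS concentrated on amenable subgroups is concentrated on subgroups of $\Rad(\G)$.
\item If $c$ is regular and invariant, $g\in\Rad(\G)$ and $h\notin\Rad(\G)$, then $c(g,h)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $s\notin\Rad(\G)$ act nontrivially on a metrizable boundary $X$. Send an amenable subgroup $H$ to the nonempty compact convex set of $H$-invariant probability measures on $X$. This map is equivariant and Borel \cite[Lemma~3.1]{AK}. By \cite[Lemma~2.3]{BDL}, the only invariant probability measure on the nonempty compact convex subsets of $\Prob(X)$ is the point mass at $\Prob(X)$. So almost every $H$ fixes every Dirac measure, and hence $s\notin H$.

(2) Put $\Lambda=\Rad(\G)$. Since $C^*(\Lambda)$ is nuclear and $R$ extends to $C_r^*(\G)$, the function $c$ defines a state on $C^*(\Lambda)\otimes_{\min}C_r^*(\G)$. Choose a boundary $X$ and $z\in X$ with $hz\ne z$. The extensions of this state to $C^*(\Lambda)\otimes_{\min}(C(X)\rtimes_r\G)$ form a nonempty compact convex set, invariant under diagonal conjugation. Their restrictions to $C(X)$ therefore fill $\Prob(X)$.

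Choose an extension $\psi$ that restricts to $\delta_z$. Then $C(X)$ lies in its multiplicative domain. For $f\in C(X)$, the covariance relation gives
\[
f(z)c(g,h)=\psi(u_g\otimes f\lambda_h)=c(g,h)f(hz),
\]
where $u_g\in C^*(\Lambda)$ is the canonical unitary. Hence $c(g,h)=0$.
\end{proof}

\subsection{Conjugacy classes with finite displacement}
We use the following theorem of Trofimov \cite{Trofimov}. Let $Y$ be a connected, locally finite, vertex-transitive graph of polynomial growth. Then its vertex set has an $\operatorname{Aut}(Y)$-invariant partition into finite blocks, such that the group induced on the blocks is finitely generated and virtually nilpotent, with finite stabilizers.

The next lemma is a form of Trofimov's description of groups of bounded automorphisms. The rewriting in its proof is that of Dietzmann's lemma.

\begin{lemma}\label{lem:bounded}
Let $E$ be a group generated by a symmetric, conjugation invariant set $\Sigma$. If $E$ acts on a set and $\Sigma y$ is finite for some point $y$, then $[E,E]y$ is finite.
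\end{lemma}
\begin{proof}
On $Y=Ey$, join $z$ to $sz$ for $s\in\Sigma$. This graph is connected. The group $E$ acts on it transitively by automorphisms, so it is locally finite.

Choose $a_1,\dots,a_d\in\Sigma$ with $\Sigma y=\{a_1y,\dots,a_dy\}$, and let $z\in\Sigma^ny$ with $n\ge1$. Since $\Sigma^{n-1}a_i=a_i\Sigma^{n-1}$, we have $z=a_iz'$ for some $i$ and some $z'\in\Sigma^{n-1}y$. Take $i$ least possible. If $z'\in a_j\Sigma^{n-2}y$, then $z\in a_j\Sigma^{n-1}y$, so $j\ge i$. By induction, $z=a_1^{n_1}\cdots a_d^{n_d}y$ with $n_i\geq0$ and $\sum n_i=n$. Thus $Y$ has polynomial growth.

Let $\bar E$ be the image of $E$ acting on the blocks given by Trofimov's theorem. The image of $\Sigma$ is finite, because it moves the block of $y$ to finitely many blocks and stabilizers are finite. So $\bar E$ is generated by a finite conjugation invariant set, and its center has finite index. By Schur's theorem, $[\bar E,\bar E]$ is finite. Hence $[E,E]y$ lies in finitely many blocks.
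\end{proof}

\section{Proof of the main results}
Fix a regular invariant positive definite function $c$, and keep the notation of Section~\ref{sub:pd}. We first build a probability space from $c$.

Let $D\le\G$. A sequence $x_n=(g_n,h_n)$ \emph{escapes} $D$ if the cosets $Dg_n$ are pairwise distinct. A vector $\eta\in\cH$ is \emph{$D$-tight} if $\langle v_{x_n},\eta\rangle\to0$ for every sequence escaping $D$. If $(x_n)$ escapes $D$, then so does $(x_ny)$ for any $y\in\G\times\G$. So $\eta$ is $D$-tight if and only if $\gamma_{x_n}^*\eta\to0$ weakly for all such sequences.

The $D$-tight vectors form a closed subspace. Let $p_D$ be the projection onto it. The definition gives
\begin{equation}\label{eq:cov}
L_sp_DL_s^*=V_sp_DV_s^*=p_{sDs^{-1}}\qquad\text{and}\qquad R_sp_DR_s^*=p_D .
\end{equation}
It also gives $p_D\le p_{D'}$ whenever $D\cap D'$ has finite index in $D$. Let $\cM$ be the von Neumann algebra generated by $L$ and $R$.

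\begin{lemma}\label{lem:commute}
The projections $p_D$, for $D\le\G$, belong to $\cM$ and commute with each other.
\end{lemma}
\begin{proof}
Consider the weak operator limits $T=\lim\gamma_{x_n}$ along sequences escaping $D$. By weak compactness, $p_D\cH$ is the intersection of the spaces $\ker T^*=\ker TT^*$. Hence $p_D\in\cM$, and it suffices to show that each $TT^*$ commutes with each $p_{D'}$.

After passing to a subsequence, either $(x_n)$ escapes $D'$, or all $g_n$ lie in one coset $D'a$. In the first case $T^*p_{D'}=0$, so $TT^*p_{D'}=0=p_{D'}TT^*$. In the second case $TL_a^*$ commutes with $p_{D'}$ by \eqref{eq:cov}, and hence so does $TT^*=(TL_a^*)(TL_a^*)^*$.
\end{proof}

Let $\cZ\subseteq\cM$ be the abelian von Neumann algebra generated by the $p_D$, and let $\varphi=\langle\,\cdot\,\xi,\xi\rangle$. By \eqref{eq:cov}, $\cZ$ commutes with $R$, and $L$ and $V$ induce the same action of $\G$ on $\cZ$. This action preserves $\varphi$.

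\begin{lemma}\label{lem:centralizer}
The state $\varphi$ is faithful on $\cZ$, and $\varphi(za)=\varphi(az)$ for all $z\in\cZ$ and $a\in\cM$.
\end{lemma}
\begin{proof}
If $z\in\cZ$ and $z\xi=0$, then $zv_x=\gamma_xV_g^*zV_g\xi=0$ for every $x=(g,h)$. So $z=0$.

Fix $D$, put $\eta=p_D\xi$, and consider
\[
\psi_1(x)=\langle\gamma_x\xi,\eta\rangle\qquad\text{and}\qquad\psi_2(x)=\langle\gamma_x\eta,\eta\rangle .
\]
Both functions tend to zero along sequences escaping $D$. Both are invariant under $x\mapsto d\cdot x$ for $d\in D$, since $V_d\eta=\eta$.

Suppose that one of them is nonzero at $x=(g,h)$. Then there are only finitely many cosets $Ddgd^{-1}=Dgd^{-1}$ with $d\in D$. This says that $D\cap g^{-1}Dg$ has finite index in $D$, so $p_D\le p_{g^{-1}Dg}$. The state $\varphi$ takes the same value on these two projections, so they are equal. Then $p_D$ commutes with $\gamma_x$, and $\psi_1(x)=\psi_2(x)$.

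Thus $\psi_1=\psi_2$ everywhere. As $\psi_2(x)=\overline{\psi_2(x^{-1})}$, we obtain
\[
\varphi(p_D\gamma_x)=\psi_1(x)=\overline{\psi_1(x^{-1})}=\varphi(\gamma_xp_D).
\]
By normality, $\varphi(p_Da)=\varphi(ap_D)$ for all $a\in\cM$. The elements of $\cM$ with this property form a von Neumann algebra, which therefore contains $\cZ$.
\end{proof}

Write $(\cZ,\varphi)=L^\infty(\Omega,m)$, where $(\Omega,m)$ is a standard probability space with a measure-preserving action of $\G$. Identify $\overline{\cZ\xi}$ with $L^2(\Omega,m)$, and let $P$ be the projection onto this subspace. It commutes with $\cZ$ and with $V$. Put $f_x=Pv_x$, so that
\[
\int zf_x\,dm=\varphi(z\gamma_x)\qquad(z\in\cZ).
\]

\begin{lemma}\label{lem:fix}
After removing an invariant null set, the following hold for all $\omega\in\Omega$, $s\in\G$ and $x=(g,h)$.
\begin{enumerate}
\item $f_{s\cdot x}(s\omega)=f_x(\omega)$ and $f_{x^{-1}}(\omega)=\overline{f_x(\omega)}$.
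\item If $f_x(\omega)\ne0$, then $g\omega=\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first identity holds because $P$ commutes with $V$. The second follows from $\varphi(z\gamma_x^*)=\overline{\varphi(\gamma_xz^*)}=\overline{\varphi(z^*\gamma_x)}$.

For $z,z'\in\cZ$, Lemma~\ref{lem:centralizer} gives
\[
\varphi(zz'\gamma_x)=\varphi(z'\gamma_xz)=\varphi\big(z'(L_gzL_g^*)\gamma_x\big).
\]
Hence $z(\omega)f_x(\omega)=z(g^{-1}\omega)f_x(\omega)$ almost everywhere. Let $z$ run over a countable family of functions that separates points.
\end{proof}

We next produce tight vectors. Call a sequence $(k_j)$ in $\G$ \emph{settled} if, for every $a\in\G$, the sequence $(k_j^{-1}ak_j)_j$ is eventually constant or eventually injective. By a diagonal argument, every sequence has a settled subsequence. The elements $a$ of the first kind form a subgroup, which we call the \emph{domain} of the sequence. It is unchanged on passing to a subsequence.

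\begin{lemma}\label{lem:key}
Let $(y_j)$ be a sequence in $\G\times\G$ such that $v_{y_j}\to w$ weakly. If the sequence $k_j=k_{y_j}$ is settled with domain $D$, then $w$ is $D$-tight.
\end{lemma}
\begin{proof}
Otherwise there are $\varepsilon>0$ and a sequence $x_i=(g_i,h_i)$ escaping $D$ with $|\langle v_{x_i},w\rangle|>\varepsilon$ for all $i$. Let $t_j$ be the second coordinate of $y_j$. Fix $n$, let $J$ be a set of $n$ indices, and put
\[
B=\frac1n\sum_{j\in J}L_{k_j}W_{t_j}^* .
\]
By \eqref{eq:swap}, $B\xi=\frac1n\sum_{j\in J}v_{y_j}$. If the indices in $J$ are large enough, then $|\langle v_{x_i},B\xi\rangle|>\varepsilon$ for all $i\le n$.

For distinct $i,i'\le n$, the element $a=g_ig_{i'}^{-1}$ is not in $D$. So, if the indices in $J$ are large enough, the elements $k_j^{-1}ak_j$ with $j\in J$ are distinct for each such $a$. Equivalently, for distinct $j,j'\in J$, the $n$ elements
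\[
g_i^{-1}k_jk_{j'}^{-1}g_i\qquad(1\le i\le n)
\]
are distinct.

Since $B$ commutes with $R$, for $i\le n$ we have
\[
\varepsilon^2<\|B^*v_{x_i}\|^2=\|B^*L_{g_i}\xi\|^2
=\frac1{n^2}\sum_{j,j'\in J}\big\langle L_{g_i^{-1}k_jk_{j'}^{-1}g_i}\xi,\;W_{t_{j'}^{-1}t_j}\xi\big\rangle .
\]
Average this over $i\le n$. The terms with $j=j'$ contribute $1/n$. For $j\ne j'$, the first entry of the inner product becomes an average of $n$ orthonormal vectors. Thus $\varepsilon^2<n^{-1}+n^{-1/2}$, which fails for large $n$.
\end{proof}

Now fix $x_0$ with $c(x_0)\ne0$. For $\omega\in\Omega$, define
\begin{gather*}
S_\omega=\{x\in\G\cdot x_0: f_x(\omega)\ne0\},\\
H_\omega=\langle g:(g,h)\in S_\omega\text{ for some }h\rangle,\qquad
K_\omega=\langle k_x:x\in S_\omega\rangle .
\end{gather*}
The maps $\omega\mapsto H_\omega$ and $\omega\mapsto K_\omega$ into $\Sub(\G)$ are measurable and equivariant, so they define IRSs. By Lemma~\ref{lem:fix}, $H_\omega$ fixes $\omega$, and therefore normalizes $K_\omega$. Since $\int f_{x_0}\,dm=c(x_0)$, we have $x_0\in S_\omega$ with positive probability.

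\begin{prop}\label{prop:local}
For almost every $\omega$, the following holds. For every $k\in K_\omega$ and every finitely generated $F\le[H_\omega,H_\omega]$, there is a finite index subgroup $F'\le F$ such that $k$ centralizes $[F',F']$.
\end{prop}
\begin{proof}
There are countably many events of the form
\[
A=\{\omega':x_1,\dots,x_n\in S_{\omega'}\}.
\]
Discard those of measure zero, and fix $\omega$ and $F$. The elements $k$ that satisfy the conclusion form a subgroup, so we may assume that $k=k_{x_1}$ with $x_1\in S_\omega$. Choose $x_2,\dots,x_n\in S_\omega$ such that $F\le[E,E]$, where $x_i=(g_i,h_i)$ and $E=\langle g_1,\dots,g_n\rangle$.

The corresponding event $A$ has positive measure. By Lemma~\ref{lem:fix}, $E$ fixes $A$ pointwise, the functions $f_{x_i^{\pm1}}$ do not vanish on $A$, and
\begin{equation}\label{eq:const}
f_{r\cdot x}=f_x\quad\text{on }A,\qquad\text{for all }r\in E\text{ and all }x.
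\end{equation}

\smallskip\noindent\emph{Step 1. Let $y\in\{x_1,x_1^{-1}\}$ and $r_j\in E$. If $(r_jk_yr_j^{-1})$ is settled with domain $D$, then $D\cap[E,E]$ has finite index in $[E,E]$.}

Pass to a subsequence such that $v_{r_j\cdot y}\to w$ weakly. By \eqref{eq:const}, $Pw=f_y$ on $A$. By Lemma~\ref{lem:key}, $p_DPw=Pw$. As $f_y$ does not vanish on $A$, it follows that $1_A\le p_D$.

So for $x=x_i^{\pm1}$, the nonzero vector $\eta=1_Af_x$ is $D$-tight. By \eqref{eq:const}, $\langle v_{r\cdot x},\eta\rangle=\|\eta\|^2$ for all $r\in E$. Hence the union $\Sigma$ of the $E$-conjugacy classes of the $g_i^{\pm1}$ meets only finitely many cosets $Dg$. Being symmetric, it meets only finitely many cosets $gD$. Apply Lemma~\ref{lem:bounded} to the action of $E$ on $\G/D$.

\smallskip\noindent\emph{Step 2. There is a finite index subgroup $F_1\le F$ on which the maps $\Ad(rk^{\pm1}r^{-1})$, $r\in E$, have only finitely many distinct restrictions.}

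We have $k_{x_1}=k$ and $k_{x_1^{-1}}=g_1^{-1}k^{-1}g_1$, with $g_1\in E$. So it suffices to treat the maps $\theta_r=\Ad(rk_y^{-1}r^{-1})$ for each $y\in\{x_1,x_1^{-1}\}$ separately.

Let $F^{(j)}$ be the intersection of all subgroups of $F$ of index at most $j$. These groups decrease, have finite index, and are finitely generated. If the claim fails, we can choose $r_j\in E$ such that $\theta_{r_j}$ differs on $F^{(j)}$ from each of $\theta_{r_1},\dots,\theta_{r_{j-1}}$.

Take a settled subsequence of $(r_jk_yr_j^{-1})$. By Step~1, its domain contains some $F^{(l)}$. Since $F^{(l)}$ is finitely generated, the restrictions of $\theta_{r_j}$ to $F^{(l)}$ are eventually constant along the subsequence. This contradicts the choice of the $r_j$.

\smallskip\noindent\emph{Step 3. Conclusion.}

The group $F_1$ acts on $\Hom(F_1,\G)$ by $\theta\mapsto\Ad r\circ\theta\circ\Ad r^{-1}$. By Step~2, the restrictions of $\Ad k$ and $\Ad k^{-1}$ have finite orbits. Let $F'$ be their common stabilizer.

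For $r\in F'$, both $k^{-1}rkr^{-1}$ and $\zeta(r)=krk^{-1}r^{-1}$ centralize $F_1$. Conjugating the first of these by $k$ shows that $\zeta(r)$ also centralizes $kF_1k^{-1}$. Hence $\zeta(r)$ lies in the center of $\langle F',kF'k^{-1}\rangle$. Since $krk^{-1}=\zeta(r)r$, we get $k[r,r']k^{-1}=[r,r']$ for all $r,r'\in F'$.
\end{proof}

Both theorems will follow from the next proposition.

\begin{prop}\label{prop:main}
Let $\Lambda$ be a normal subgroup of $\G$. Assume that
\begin{enumerate}
\item[(a)] $c(g,h)=0$ whenever $g\in\Lambda$ and $h\notin\Lambda$;
\item[(b)] every IRS of $\G/\Lambda$ concentrated on locally virtually nilpotent subgroups is trivial.
\end{enumerate}
Then $c(x)=0$ unless $k_x\in\Lambda$.
\end{prop}
\begin{proof}
Let $c(x_0)\ne0$, and take $H_\omega$ and $K_\omega$ as above. Bars denote images in $\G/\Lambda$.

We first show that $N_\omega=\bar H_\omega\cap\bar K_\omega$ is trivial almost surely. A finitely generated subgroup of $[N_\omega,N_\omega]$ is the image $\bar F$ of a finitely generated $F\le[H_\omega,H_\omega]$. Each generator of $\bar F$ is also the image of an element of $K_\omega$. By Proposition~\ref{prop:local}, $\bar F$ centralizes $[\bar F',\bar F']$ for some finite index subgroup $F'\le F$. So $\bar F'$ is nilpotent. Thus $[N_\omega,N_\omega]$ is locally virtually nilpotent, and it is trivial by (b). Then $N_\omega$ is abelian, and (b) applies again.

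Next we show that, almost surely, every element of $\bar H_\omega$ has finitely many conjugates under $\bar K_\omega$. Disintegrate $m$ over the equivariant map $\omega\mapsto\bar K_\omega$. For almost every value $Q$, uniqueness of disintegration shows that the fiber measure $m_Q$ is invariant under the preimage of $Q$ in $\G$.

Let $b\in\G/\Lambda$ normalize $Q$, and let $b'$ run over its $Q$-conjugates. The events $\{\omega:b'\in\bar H_\omega\}$ all have the same $m_Q$-measure. They are disjoint up to null sets, since all $b'$ lie in $Qb$ and $\bar H_\omega\cap Q$ is trivial. So these events are null unless $b$ has finitely many $Q$-conjugates. As $\bar H_\omega$ normalizes $\bar K_\omega$, the claim follows.

Now let $x=(g,h)\in S_\omega$. By the claim, a finite index subgroup $K'\le K_\omega$ centralizes $\bar g$. For $s,s'\in K'$, we have
\[
\langle v_{s\cdot x},v_{s'\cdot x}\rangle=c\big((s'\cdot x)^{-1}(s\cdot x)\big),
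\]
and the first coordinate of the argument lies in $\Lambda$. By (a), the two vectors are orthogonal unless $shs^{-1}$ and $s'hs'^{-1}$ have the same image in $\G/\Lambda$. But $\langle v_{s\cdot x},\xi\rangle=c(x_0)\ne0$ for all $s$. By Bessel's inequality, $\bar h$ has finitely many conjugates under $\bar K'$.

It follows that each generator $\bar k_x$ of $\bar K_\omega$ has a finite conjugacy class in $\bar K_\omega$. Hence every finitely generated subgroup of $\bar K_\omega$ has a center of finite index. By (b), $\bar K_\omega$ is trivial almost surely. Since $x_0\in S_\omega$ with positive probability, we conclude that $k_{x_0}\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:square}, $c_\mu$ is regular and invariant. If $c_\mu(g,h)=0$, then $\tau(T(\lambda_g)\lambda_h^*)=0$ for $\mu$-almost every $T$.

For (1), apply Proposition~\ref{prop:main} with $\Lambda=\Rad(\G)$. Assumption (a) is Lemma~\ref{lem:convex}(2). Assumption (b) follows from Lemma~\ref{lem:convex}(1), because $\G/\Lambda$ has trivial amenable radical. So almost surely every $T(\lambda_g)$ has Fourier support in $\Lambda g$.

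For (2), take $\Lambda=\{e\}$. Then (a) holds by regularity, and (b) is the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (1), and let $\mu$ be an invariant random map. By Lemma~\ref{lem:square}, $c_\mu$ is regular and invariant. By Lemma~\ref{lem:convex}(1), Proposition~\ref{prop:main} applies with $\Lambda=\{e\}$. So $c_\mu$ vanishes off the diagonal, which gives (3). Taking Dirac measures shows that (3) implies (2).

Finally, the indicator function of $\Rad(\G)$ defines a tracial state $\tau'$ on $C_r^*(\G)$. The map $a\mapsto\tau'(a)1$ is ucp and equivariant, and it sends $\lambda_g$ to $1$ for $g\in\Rad(\G)$. Hence (2) implies (1).
\end{proof}

We close with two applications. The first extends the theorem of \cite{AK} from subgroups to ranges of conditional expectations, which need not be assumed to preserve the trace.

\begin{cor}
Let $\G$ be $C^*$-simple, and let $\mu$ be an invariant random map concentrated on idempotent maps $C_r^*(\G)\to C_r^*(\G)$. Then the range of $\mu$-almost every $T$ is a simple $C^*$-algebra of the form $C_r^*(H)$, with $H\le\G$.
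\end{cor}
\begin{proof}
The amenable radical of $\G$ is trivial. By Theorem~\ref{thm:A}, almost surely $T(\lambda_g)=c_T(g,g)\lambda_g$ for all $g$. The positive definite function $g\mapsto c_T(g,g)$ takes only the values $0$ and $1$, so it is the indicator function of a subgroup $H_T$. The range of $T$ is $C_r^*(H_T)$, and the law of $H_T$ is an IRS. By the main theorem of \cite{AK}, almost every subgroup in an IRS of a $C^*$-simple group is $C^*$-simple.
\end{proof}

The second concerns a group that is amenable and satisfies a mixed identity.

\begin{cor}\label{cor:grig}
The first Grigorchuk group is IRM rigid.
\end{cor}
\begin{proof}
Let a countable group $\G$ act faithfully by homeomorphisms on a second countable Hausdorff space. Write $\G_U$ for the subgroup of elements supported in $U$. Zheng \cite{Zheng} proved that, for any IRS of $\G$, almost every nontrivial subgroup contains $[\G_U,\G_U]$ for some nonempty open set $U$.

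For the Grigorchuk group acting on the boundary of the binary tree, each such $\G_U$ contains a copy of a finite index subgroup of $\G$. Hence $[\G_U,\G_U]$ contains an infinite, finitely generated torsion group, which is not virtually nilpotent. Theorem~\ref{thm:B}(2) now applies.
\end{proof}

\begin{thebibliography}{AGHJ26}
\bibitem[AGV14]{AGV} M.~Ab\'ert, Y.~Glasner and B.~Vir\'ag, \emph{Kesten's theorem for invariant random subgroups}, Duke Math. J. \textbf{163} (2014), 465--488.
\bibitem[AGHJ26]{AGHJ} T.~Amrutam, Y.~Glasner, Y.~Hartman and Y.~Jiang, \emph{Invariant random maps and boomerang subalgebras of group von Neumann algebras}, arXiv:2610.41417.
\bibitem[AHO25]{AHO} T.~Amrutam, Y.~Hartman and H.~Oppelmayer, \emph{On the amenable subalgebras of group von Neumann algebras}, J. Funct. Anal. \textbf{288} (2025).
\bibitem[AJ23]{AJ} T.~Amrutam and Y.~Jiang, \emph{On invariant von Neumann subalgebras rigidity property}, J. Funct. Anal. \textbf{284} (2023).
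\bibitem[AK26]{AK} T.~Amrutam and M.~Kalantar, \emph{Invariant random subgroups of $C^*$-simple groups}, arXiv:2609.16974.
\bibitem[BDL16]{BDL} U.~Bader, B.~Duchesne and J.~L\'ecureux, \emph{Amenable invariant random subgroups}, Israel J. Math. \textbf{213} (2016), 399--422.
\bibitem[BKKO17]{BKKO} E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES \textbf{126} (2017), 35--71.
\bibitem[CDS23]{CDS} I.~Chifan, S.~Das and B.~Sun, \emph{Invariant subalgebras of von Neumann algebras arising from negatively curved groups}, J. Funct. Anal. \textbf{285} (2023).
\bibitem[DM13]{DM} A.~Dudko and K.~Medynets, \emph{On characters of inductive limits of symmetric groups}, J. Funct. Anal. \textbf{264} (2013), 1565--1598.
\bibitem[Fur03]{Furman} A.~Furman, \emph{On minimal strongly proximal actions of locally compact groups}, Israel J. Math. \textbf{136} (2003), 173--187.
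\bibitem[KP23]{KP} M.~Kalantar and N.~Panagopoulos, \emph{On invariant subalgebras of group $C^*$ and von Neumann algebras}, Ergodic Theory Dynam. Systems \textbf{43} (2023).
\bibitem[Tro85]{Trofimov} V.~I.~Trofimov, \emph{Graphs with polynomial growth}, Math. USSR-Sb. \textbf{51} (1985), 405--417.
\bibitem[Zhe19]{Zheng} T.~Zheng, \emph{On rigid stabilizers and invariant random subgroups of groups of homeomorphisms}, arXiv:1901.04428.
\end{thebibliography}
\end{document}
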